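\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propositionI}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D^{(2)}}
\newcommand{\J}{\mathscr J}
\newcommand{\OO}{\mathscr O}
\newcommand{\mf}{\mathfrak}
\newcommand{\ua}{\underline{\mathfrak a}}
\newcommand{\uc}{\underline{\mathfrak c}}
\newcommand{\y}{\mathbf y}
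\newcommand{\vp}{\varphi}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Subadditivity for test ideals via Jacobian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Smolkin's subadditivity formula for test ideals, and of his theorems that it is sharper than the formulas of Takagi and Eisenstein. An explicit identity shows that certain products of Jacobian determinants multiply every Cartier map into the diagonal Cartier algebra. This settles the first comparison. The second then follows from Bertini's theorem and the usual correspondence between test ideals and multiplier ideals. No Noether normalization, adjoint ideals or restriction theorems are needed. We also show that the second comparison has counterexamples in every positive characteristic, so its hypothesis $p\gg0$ cannot be removed.
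\end{abstract}

\maketitle

\section{Introduction}

One of the most useful facts about test ideals in a regular ring $R$ of characteristic $p$ is the \emph{subadditivity formula}
\[
  \tau(R,\mf a^s\mf b^t)\subseteq\tau(R,\mf a^s)\,\tau(R,\mf b^t).
\]
It is due to Hara and Yoshida \cite{HY}, and is modeled on a theorem of Demailly, Ein and Lazarsfeld about multiplier ideals \cite{DEL}. All test ideals in this paper are big test ideals.

On a singular ring the formula needs a correction. Takagi showed that it suffices to multiply the left side by the Jacobian ideal $\Jac(R)$ \cite{Tak06}. For multiplier ideals, Eisenstein replaced $\Jac(R)$ by its integral closure \cite{Eis}. Smolkin \cite{Smo} found a correction of a different kind. It uses the Cartier algebra $\D$ of those maps $F^e_*R\to R$ which lift to $R\otimes_kR$. His main result is the following formula, together with two theorems saying that it improves on both earlier ones. We write $\ua^t=\prod_i\mf a_i^{t_i}$ for a formal product of ideals, each containing a regular element, and $\C^R$ for the full Cartier algebra.

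\begin{propositionI}[Theorem \ref{thm:subadd}]
Let $R$ be reduced and essentially of finite type over a perfect field of characteristic $p$. If $\mf a$ and $\mf b$ contain regular elements and $s,t\ge0$ are real, then $\tau(R,\D,\mf a^s\mf b^t)\subseteq\tau(R,\mf a^s)\,\tau(R,\mf b^t)$.
\end{propositionI}

\begin{theoremA}[Corollary \ref{cor:A}]
If $R$ is also equidimensional, then $\Jac(R)\,\C^R\subseteq\D$ and
\[
  \Jac(R)\,\tau(R,\ua^t)\subseteq\tau(R,\D,\ua^t).
\]
\end{theoremA}

\begin{theoremB}[Theorem \ref{thm:B}]
Let $R$ be normal, $\QQ$-Gorenstein and of finite type over a field of characteristic $0$, and let the $t_i$ be rational. Then every sufficiently general reduction $R_\kappa$ modulo $p$ satisfies
\[
  \overline{\Jac(R_\kappa)}\;\tau(R_\kappa,\ua_\kappa^t)\subseteq\tau(R_\kappa,\D,\ua_\kappa^t).
\]
\end{theoremB}

In \cite{Smo}, Theorem A is proved by enlarging the ground field and using the Noether normalizations of \cite{HH}, which rest on the Lipman--Sathaye theorem. Theorem B takes much more work. Smolkin constructs test ideals along a subscheme of a singular scheme, and uses factorizing resolutions and a variant of Hara's surjectivity theorem to identify them with reductions of adjoint ideals. He then applies Eisenstein's restriction theorem for the diagonal, and the Hara--Yoshida correspondence between test ideals and multiplier ideals. We know of no later simplification; the treatment of the formula in \cite{CS} follows \cite{Smo}.

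Of these ingredients we keep only the Hara--Yoshida correspondence. The generators of $\Jac(R)$ are determinants. Freezing all but two of their rows gives a smaller ideal $J_\y$, and we prove two things about it.
\begin{itemize}
\item In any characteristic $p$, premultiplication by $J_\y^{p^e-1}$ carries $\C^R_e$ into $\D_e$ (Theorem \ref{thm:key} and Lemma \ref{lem:lift}). This is a direct computation, and it already gives Theorem A.
\item In characteristic $0$, the frozen rows can be chosen so that $J_\y$ and $\Jac(R)$ give the same multiplier ideal (Proposition \ref{prop:bertini}). This is Bertini's theorem.
\end{itemize}
Theorem B follows by reducing the second statement modulo $p$. Some input special to large $p$ is unavoidable here: Example \ref{ex:fermat} shows that, for every $p$, the conclusion fails on a Fermat hypersurface of characteristic $p$. Smolkin's comparison theorem for adjoint ideals is bypassed, and we do not reprove it.

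Several of the ideas we use have earlier sources. Factoring a multiple of the identity of $F^e_*R$ through a free module is the mechanism behind \cite{HH,Tak06,Smo}; we build the factorization differently. The ideals $I^{c(p^e-1)}$, for $I$ of height $c$, play a central role in \cite{Tak10}, and the pigeonhole argument we apply to them is that of \cite{HH}. Lemma \ref{lem:det} extends a known determinant identity, \emph{cf.}~\cite{Gly}. Lemma \ref{lem:bertini} is a vector bundle variant of the familiar computation of multiplier ideals by general elements, \emph{cf.}~\cite[Section 9.2]{Laz}.

Section 2 recalls the definitions. Section 3 proves the subadditivity formula and Theorem A. Section 4 contains the Bertini argument, and Section 5 proves Theorem B and gives the example. In Section 6 we note that Smolkin's description of $\D$ for toric rings also has a short proof.

\section{Background on test ideals and multiplier ideals}

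Let $R$ be a reduced $F$-finite Noetherian ring of characteristic $p$. Throughout, $q=p^e$. We view $\C^R_e=\Hom_R(F^e_*R,R)$ as the set of additive maps $\vp\colon R\to R$ with $\vp(r^qu)=r\vp(u)$, and we write $(\vp\cdot a)(u)=\vp(au)$. Thus $r\vp=\vp\cdot r^q$. A \emph{Cartier algebra} is a graded subring $\C$ of $\C^R=\bigoplus_e\C^R_e$, under composition, with $\C_0=R$. It is \emph{nondegenerate} if some map in it of positive degree is nonzero at every minimal prime.

\begin{definition}
Let $\ua^t=\prod_i\mf a_i^{t_i}$, where each $\mf a_i$ contains a regular element and $t_i\geq0$. Put $\ua_e=\prod_i\mf a_i^{\lceil t_i(q-1)\rceil}$. The \emph{test ideal} $\tau(R,\C,\ua^t)$ is the smallest ideal $\mf t$ that contains a regular element and satisfies $\vp(\ua_e\mf t)\subseteq\mf t$ for all $e$ and all $\vp\in\C_e$. When $\C=\C^R$ we write $\tau(R,\ua^t)$.
\end{definition}

This ideal exists when $\C$ is nondegenerate \cite{Sch}, and $\tau(R,\ua^t)$ commutes with localization \cite[Proposition 3.1]{HT}. The next lemma is standard.

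\begin{lemma}[\emph{Cf.} \cite{HY}]\label{lem:closure}
If $\mf b$ contains a regular element, then $\overline{\mf b}\,\tau(R,\ua^t)\subseteq\tau(R,\mf b\,\ua^t)$.
\end{lemma}

\begin{proof}
Let $r\in\overline{\mf b}$. An equation of integral dependence shows that a suitable power $h$ of a regular element of $\mf b$ satisfies $hr^q\in\mf b^q$ for all $q$. Choose a regular element $h'\in\tau(R,\mf b\,\ua^t)$. The ideal $\mf t=\sum_e\sum_{\vp\in\C^R_e}\vp(hh'\ua_e)$ contains $hh'$ and is stable under the maps defining $\tau(R,\ua^t)$, so it contains $\tau(R,\ua^t)$. Finally,
\[
  r\,\vp(hh'\ua_e)=\vp(hr^q\ua_eh')\subseteq\vp(\mf b^{q-1}\ua_eh')\subseteq\tau(R,\mf b\,\ua^t).\qedhere
\]
\end{proof}

Now let $R$ be a normal $\QQ$-Gorenstein domain of finite type over a field $k$ of characteristic $0$, and let $X=\Spec R$. For a formal product $\uc=\prod_i\mf c_i^{t_i}$ of nonzero fractional ideals, the \emph{multiplier ideal} is
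\[
  \J(\uc)=H^0\Big(Y,\OO_Y\big(\big\lceil K_{Y/X}-\textstyle\sum_it_iG_i\big\rceil\big)\Big),
\]
where $Y\to X$ is a log resolution and $\mf c_i\OO_Y=\OO_Y(-G_i)$. It does not depend on $Y$.

To reduce modulo $p$, fix a model of $R$ and of the ideals under discussion over a finitely generated subring $S\subseteq k$. A subscript $\kappa$ denotes the fiber at a closed point of $\Spec S$, with finite residue field $\kappa$. \emph{Sufficiently general} means that this point lies in a suitable dense open set.

\begin{theorem}[{\cite[Theorem 6.8]{HY}; see also \cite[Theorem 1.4]{Tak13}}]\label{thm:HY}
Let $\ua^t$ be a formal product of nonzero ideals of $R$ with rational exponents $t_i\ge0$. Then $\J(\ua^t)_\kappa=\tau(R_\kappa,\ua^t_\kappa)$ for all sufficiently general $\kappa$.
\end{theorem}

The references state this for one ideal. The form above follows by writing $\ua^t=(\prod_i\mf a_i^{mt_i})^{1/m}$ for a common denominator $m$; see \cite[Remark 1.2]{Tak06}.

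\section{The diagonal Cartier algebra and Jacobian determinants}

In this section $R$ is reduced and essentially of finite type over a perfect field $k$ of characteristic $p$. Let $\mu\colon R\otimes_kR\to R$ be multiplication.

\begin{definition}[\cite{Smo}]
The \emph{diagonal Cartier algebra} $\D$ consists in degree $e$ of those $\vp\in\C^R_e$ for which some $\widehat\vp\in\C^{R\otimes_kR}_e$ satisfies $\mu\circ\widehat\vp=\vp\circ\mu$.
\end{definition}

\begin{lemma}\label{lem:criterion}
A map $\vp\in\C^R_e$ lies in $\D_e$ if and only if there are finitely many $\psi_i,\psi_i'\in\C^R_e$ with
\begin{equation}\label{eq:criterion}
  \vp(uv)=\sum_i\psi_i(u)\,\psi_i'(v)\qquad\text{for all }u,v\in R.
\end{equation}
\end{lemma}

\begin{proof}
For finitely generated $R$-modules $M$ and $N$, the natural map
\[
  \Hom_R(M,R)\otimes_k\Hom_R(N,R)\to\Hom_{R\otimes_kR}(M\otimes_kN,R\otimes_kR)
\]
is bijective, since this is clear for free modules and both sides are left exact in each variable. As $k$ is perfect, $F^e_*(R\otimes_kR)=F^e_*R\otimes_kF^e_*R$. So the elements of $\C^{R\otimes_kR}_e$ are the sums $\sum_i\psi_i\otimes\psi_i'$. Such a sum lifts $\vp$ exactly when \eqref{eq:criterion} holds.
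\end{proof}

\begin{notation}
Let $\mf d_e$ be the ideal of those $\lambda\in R$ for which there are finitely many $a_i\in R$ and $\psi_i\in\C^R_e$ with
\begin{equation}\label{eq:dual}
  \lambda u=\sum_ia_i\,\psi_i(u)^q\qquad\text{for all }u\in R.
\end{equation}
Equivalently, multiplication by $F^e_*\lambda$ on $F^e_*R$ factors through a free $R$-module.
\end{notation}

\begin{lemma}\label{lem:lift}
If $\vp\in\C^R_e$ and $\lambda\in\mf d_e$, then $\vp\cdot\lambda\in\D_e$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\vp(\lambda uv)=\sum_i\psi_i(u)\,\vp(a_iv)$. Apply Lemma \ref{lem:criterion}.
\end{proof}

The total quotient ring $Q$ of $R$ is a product of fields, so $F_*Q$ is projective over $Q$ and Frobenius splits on $Q$. Clearing denominators in a dual basis gives a regular element of $\mf d_1$, and clearing denominators in a splitting gives a nondegenerate map in $\C^R_1$. Hence $\D$ is nondegenerate by Lemma \ref{lem:lift}, and its test ideals exist.

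\begin{theorem}\label{thm:subadd}
If $\mf a$ and $\mf b$ contain regular elements and $s,t\geq0$, then
\[
  \tau(R,\D,\mf a^s\mf b^t)\subseteq\tau(R,\mf a^s)\,\tau(R,\mf b^t).
\]
\end{theorem}

\begin{proof}
The right side contains a regular element. Take $\vp\in\D_e$, $u\in\mf a^{\lceil s(q-1)\rceil}\tau(R,\mf a^s)$ and $v\in\mf b^{\lceil t(q-1)\rceil}\tau(R,\mf b^t)$. By \eqref{eq:criterion}, $\vp(uv)$ lies in the right side. The containment now follows from the minimality of the left side.
\end{proof}

Our next aim is to produce elements of $\mf d_e$. The following setting makes sense in characteristic $0$ too, and will be used there in Section 4.

\begin{setting}\label{set:jac}
$R=P/I$, where $P$ is a localization of $k[x_1,\dots,x_n]$ and $I$ is a radical ideal whose minimal primes all have height $c\geq 1$. For $y\in P$, let
\[
  dy=\sum_l\frac{\partial y}{\partial x_l}\,z_l,
\]
a linear form over $R$ in new variables $z_1,\dots,z_n$. A tuple $\y=(y_1,\dots,y_n)$ of elements of $P$ is \emph{admissible} if $y_1,\dots,y_c\in I$. We then put $[\y]=\det(dy_1,\dots,dy_n)\in R$.
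\end{setting}

As usual when speaking of $\Jac(R)$, \emph{equidimensional} means that $R$ has such a presentation; one can arrange $c\geq1$ by adding a variable. The ideal $\Jac(R)$ is generated by the $c\times c$ minors of the Jacobian matrix of $I$. By Laplace expansion, it is also generated by the elements $[\y]$.

\begin{definition}
For admissible $\y$, let $J_\y\subseteq\Jac(R)$ be the ideal generated by all $[\y']$, where $\y'$ is admissible and agrees with $\y$ outside positions $c$ and $n$.
\end{definition}

To generate $J_\y$, it is enough to let $y'_c$ run through generators of $I$ and, if $c<n$, to let $y'_n$ run through the variables.

\begin{lemma}\label{lem:det}
Let $L$ be a field of characteristic $p$, and let $v_{ij}$, for $1\le i\le n$ and $1\le j\le q-1$, be linear forms in $L[z_1,\dots,z_n]$. Suppose that, for each $m$, the $v_{ij}$ with $i\le m$ span a space of dimension at most $m$. Then
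\[
  \prod_{i,j}v_{ij}\equiv\prod_j\det(v_{1j},\dots,v_{nj})\cdot(z_1\cdots z_n)^{q-1}\pmod{z_1^q,\dots,z_n^q}.
\]
\end{lemma}

\begin{proof}
The group $\mathrm{SL}_n(L)$ acts on $L[z]/(z_1^q,\dots,z_n^q)$. It fixes $(z_1\cdots z_n)^{q-1}$, because each substitution $z_i\mapsto z_i+az_l$ with $l\neq i$ does. It also preserves determinants and is transitive on complete flags. By hypothesis there is a complete flag whose $i$-th member contains all the $v_{ij}$. So we may assume that $v_{ij}$ involves only $z_1,\dots,z_i$. Let $a_{ij}$ be its coefficient of $z_i$, so that $\det(v_{1j},\dots,v_{nj})=\prod_ia_{ij}$. The monomial $(z_1\cdots z_{i-1})^{q-1}$ kills $z_1,\dots,z_{i-1}$ in the quotient ring. Multiplying the forms in order of increasing $i$ therefore gives $\prod_{i,j}a_{ij}\cdot(z_1\cdots z_n)^{q-1}$.
\end{proof}

\begin{theorem}\label{thm:key}
Work in Setting \ref{set:jac}. Then $J_\y^{q-1}\subseteq\mf d_e$ for all admissible $\y$ and all $e$.
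\end{theorem}

\begin{proof}
For $1\le j\le q-1$, let $\y_j=(y_{1j},\dots,y_{nj})$ be admissible and agree with $\y$ outside positions $c$ and $n$. We must show that $\lambda=\prod_j[\y_j]$ lies in $\mf d_e$.

The monomials $x^\alpha$ with $0\le\alpha_l<q$ form a basis of $F^e_*P$. Let $\Phi\in\C^P_e$ send $(x_1\cdots x_n)^{q-1}$ to $1$ and the other basis elements to $0$. To $h=\sum_ia_i\otimes b_i\in R\otimes_kP$ we attach the map
\[
  T_h\colon P\to R,\qquad T_h(u)=\sum_ia_i\,\Phi(b_iu)^q.
\]
Put $z_l=1\otimes x_l-x_l\otimes1$. Since $\Phi(x_l^qu)^q=x_l^q\Phi(u)^q$, the map $T_h$ depends only on the class of $h$ in
\[
  B=(R\otimes_kP)/(z_1^q,\dots,z_n^q)=R[z]/(z_1^q,\dots,z_n^q).
\]
Let $\zeta=(z_1\cdots z_n)^{q-1}$. We have $z_l^{q-1}=\sum_{m=0}^{q-1}x_l^m\otimes x_l^{q-1-m}$, so
\begin{equation}\label{eq:identity}
  T_\zeta(u)=\sum_\alpha x^\alpha\,\Phi\big((x_1\cdots x_n)^{q-1}x^{-\alpha}u\big)^q=u \quad\text{in } R.
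\end{equation}
Indeed, the sum is the expansion of $u$ in the monomial basis.

Now take
\[
  h=\prod_{i=1}^n\prod_{j=1}^{q-1}(1\otimes y_{ij}-y_{ij}\otimes1).
\]
In $B$, each factor equals $dy_{ij}$ modulo $(z)^2$, and $(z)^{n(q-1)+1}=0$. Hence $h=\prod_{i,j}dy_{ij}$ in $B$. We claim that $h=\lambda\zeta$ in $B$. As $R$ is reduced, we can check this over each field $L=R_{\mf p}$, where $\mf p$ is a minimal prime of $I$. The ideal $IP_{\mf p}$ has $c$ generators, so the forms $dy$ with $y\in I$ span at most $c$ dimensions over $L$. This is the hypothesis of Lemma \ref{lem:det} for $m=c$, and for $m=n$ there is nothing to check. Every other position contributes a single form $dy_i$, so the hypothesis holds for all $m$. This proves the claim, and \eqref{eq:identity} gives $T_h(u)=\lambda u$.

On the other hand, the factors of $h$ with $i\le c$ are just $1\otimes y_{ij}$, with $y_{ij}\in I$. So we can write $h=\sum_ia_i\otimes b_i$ with every $b_i\in I^{c(q-1)}$. Next,
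\[
  I^{c(q-1)+1}\subseteq I^{[q]}.
\]
To see this, note that Frobenius is flat on $P$, so $I^{[q]}$ and $I$ have the same associated primes. At each of them $I$ has $c$ generators, and the containment follows from the pigeonhole principle. Thus $\Phi(b_iI)\subseteq\Phi(I^{[q]})\subseteq I$, and $\Phi\cdot b_i$ induces a map $\psi_i\in\C^R_e$. The equation $T_h(u)=\lambda u$ is now exactly \eqref{eq:dual}.
\end{proof}

\begin{corollary}\label{cor:A}
Work in Setting \ref{set:jac}.
\begin{enumerate}
\item[(a)] $\Jac(R)\,\C^R\subseteq\D$ and $\Jac(R)\,\tau(R,\ua^t)\subseteq\tau(R,\D,\ua^t)$.
\item[(b)] If $J_\y$ contains a regular element, then $\tau(R,J_\y\,\ua^t)\subseteq\tau(R,\D,\ua^t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mf t=\tau(R,\D,\ua^t)$ and $\vp\in\C^R_e$. By Theorem \ref{thm:key} and Lemma \ref{lem:lift}, $\vp\cdot J_\y^{q-1}\subseteq\D_e$. In particular $\vp(J_\y^{q-1}\ua_e\mf t)\subseteq\mf t$, which gives (b) by minimality.

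For (a), consider a generator $g=[\y]$ of $\Jac(R)$. It lies in $J_\y$, so $g\vp=\vp\cdot g^q\in\D_e$. If $u\in(\mf t:g)$, then $g\,\vp(\ua_eu)=\vp(g^{q-1}\ua_e\,gu)\subseteq\mf t$. So $(\mf t:g)$ is stable under the maps defining $\tau(R,\ua^t)$. It contains a regular element, and hence contains $\tau(R,\ua^t)$.
\end{proof}

\section{Multiplier ideals of determinants with frozen rows}

In this section $R$ is a normal $\QQ$-Gorenstein domain of finite type over a field $k$ of characteristic $0$. Let $X=\Spec R$, and let $L$ be the fraction field of $R$.

\begin{notation}
Let $E$ be an $L$-vector space of dimension $r$, with a nonzero alternating $r$-form $\det$. Let $W\subseteq E$ be a finitely generated additive subgroup which spans $E$. For $w_1,\dots,w_m\in W$, we write $\Delta_W(w_1,\dots,w_m)$ for the fractional ideal generated by all $\det(w_1,\dots,w_m,u_{m+1},\dots,u_r)$ with $u_i\in W$. When $m=0$ we write $\Delta_W$.
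\end{notation}

\begin{lemma}\label{lem:bertini}
Let $r\ge1$, and let $\uc$ be a formal product of nonzero fractional ideals. There are linearly independent $w_1,\dots,w_{r-1}\in W$ such that
\[
  \J\big(\Delta_W(w_1,\dots,w_{r-1})\,\uc\big)=\J(\Delta_W\,\uc).
\]
\end{lemma}

\begin{proof}
For $r=1$ there is nothing to prove, so let $r\ge2$. It is enough to find a nonzero $w\in W$ with $\J(\Delta_W(w)\,\uc)=\J(\Delta_W\,\uc)$. We can then apply induction to the image of $W$ in $E/Lw$, with the form $\det(w,-)$.

Take a log resolution $Y\to X$ of $\Delta_W\,\uc$, with simple normal crossings divisor $\Sigma$. Write $\J(\Delta_W\,\uc)=H^0(Y,\OO_Y(\lceil D\rceil))$ as in Section 2, with $D$ supported on $\Sigma$. Near any point of $Y$, the invertible sheaf $\Delta_W\OO_Y$ is generated by a single $\det(u_1,\dots,u_r)$ with $u_i\in W$. By Cramer's rule, $u_1,\dots,u_r$ is then a local basis of the sheaf $\mathscr E=W\OO_Y\subseteq E$. So $\mathscr E$ is a vector bundle of rank $r$, globally generated by $W$.

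The group $W$ is Zariski dense in its $k$-span. By Bertini's theorem in characteristic $0$, some nonzero $w\in W$ has a zero scheme $Z\subseteq Y$ which is empty or smooth of codimension $r$, and is transverse to all strata of $\Sigma$. The coordinates of $w$ in the basis $u_1,\dots,u_r$ generate the ideal $\mathscr I_Z$. Therefore
\[
  \Delta_W(w)\,\OO_Y=\mathscr I_Z\cdot\Delta_W\OO_Y.
\]
Let $\sigma\colon Y'\to Y$ be the blowup of $Z$, with exceptional divisor $G$. By transversality, $Y'$ is a log resolution of $\Delta_W(w)\,\uc$, and $\lceil\sigma^*D\rceil=\sigma^*\lceil D\rceil$. As $K_{Y'/Y}=(r-1)G$, we get
\[
  \J(\Delta_W(w)\,\uc)=H^0\big(Y',\OO_{Y'}(\sigma^*\lceil D\rceil+(r-2)G)\big)=H^0\big(Y,\OO_Y(\lceil D\rceil)\big).
\]
The last equality holds because $(r-2)G$ is effective and exceptional.
\end{proof}

\begin{proposition}\label{prop:bertini}
Write $R=k[x_1,\dots,x_n]/(f_1,\dots,f_m)$ as in Setting \ref{set:jac}. For any $\ua^t$ there is an admissible tuple $\y$, whose entries are integer combinations of the $f_i$ and the $x_l$, such that $J_\y\ne0$ and
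\[
  \J(J_\y\,\ua^t)=\J(\Jac(R)\,\ua^t).
\]
\end{proposition}

\begin{proof}
Among the linear forms over $L$, let $E$ be the span of the $df_i$, and let $E'$ be the quotient by $E$. By the Jacobian criterion, $\dim E=c$. The determinant of a block triangular matrix factors, so there are forms $\det_E$ and $\det_{E'}$ with
\[
  [\y]=\det\nolimits_E(dy_1,\dots,dy_c)\cdot\det\nolimits_{E'}(dy_{c+1},\dots,dy_n)
\]
for all admissible $\y$. Let $W\subseteq E$ and $W'\subseteq E'$ be the groups generated by the $df_i$ and by the $dx_l$, respectively. Then $\Jac(R)=\Delta_W\Delta_{W'}$. If $y_1,\dots,y_c$ are integer combinations of the $f_i$, and $y_{c+1},\dots,y_n$ are integer combinations of the $x_l$, then
\[
  J_\y=\Delta_W(dy_1,\dots,dy_{c-1})\cdot\Delta_{W'}(dy_{c+1},\dots,dy_{n-1}).
\]
(If $c=n$, omit the second factors.) Choose $y_1,\dots,y_{c-1}$ by applying Lemma \ref{lem:bertini} to $W$, with $\uc=\Delta_{W'}\ua^t$. Then choose $y_{c+1},\dots,y_{n-1}$ by applying it to $W'$, with $\uc=\Delta_W(dy_1,\dots,dy_{c-1})\,\ua^t$. The entries $y_c$ and $y_n$ play no role and may be taken to be $0$.
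\end{proof}

\section{The integral closure of the Jacobian ideal}

\begin{theorem}\label{thm:B}
Let $R$ be a normal $\QQ$-Gorenstein domain of finite type over a field $k$ of characteristic $0$. Let $\ua^t$ be a formal product of nonzero ideals with rational exponents $t_i\geq0$. Then, for all sufficiently general $\kappa$,
\[
  \overline{\Jac(R_\kappa)}\;\tau(R_\kappa,\ua^t_\kappa)\subseteq\tau(R_\kappa,\D,\ua^t_\kappa).
\]
The same holds with $R_\kappa$ replaced by any of its localizations.
\end{theorem}

\begin{proof}
Write the model of $R$ as $S[x_1,\dots,x_n]/(f_1,\dots,f_m)$, and choose $\y$ by Proposition \ref{prop:bertini}. Its entries are defined over $S$. For sufficiently general $\kappa$, the ring $R_\kappa$ is as in Setting \ref{set:jac} with the same $c$, and the reductions of $J_\y$ and the $\mf a_i$ contain regular elements. The explicit generators show that $\Jac(R)$ reduces to $\Jac(R_\kappa)$ and that $J_\y$ reduces to $J_{\y_\kappa}$. Applying Theorem \ref{thm:HY} to both sides of Proposition \ref{prop:bertini} gives the equality in the chain
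\[
  \overline{\Jac(R_\kappa)}\;\tau(R_\kappa,\ua^t_\kappa)
  \subseteq\tau\big(R_\kappa,\Jac(R_\kappa)\,\ua^t_\kappa\big)
  =\tau\big(R_\kappa,J_{\y_\kappa}\,\ua^t_\kappa\big)
  \subseteq\tau(R_\kappa,\D,\ua^t_\kappa).
\]
The two containments are Lemma \ref{lem:closure} and Corollary \ref{cor:A}(b). The equality localizes, and both containments hold for any ring in Setting \ref{set:jac}. This proves the last assertion.
\end{proof}

\begin{remark}
A normal ring is a product of normal domains, and all the ideals above decompose accordingly. A normal $\QQ$-Gorenstein ring essentially of finite type is a localization of one of finite type. So Theorem \ref{thm:B} covers these cases too. Together with Theorems \ref{thm:subadd} and \ref{thm:HY}, it also recovers Eisenstein's formula $\overline{\Jac(R)}\,\J(\mf a^s\mf b^t)\subseteq\J(\mf a^s)\J(\mf b^t)$ for rational $s$ and $t$.
\end{remark}

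Takagi noted that no proof of Eisenstein's formula by test ideals was known, and pointed to the failure of test ideals to be integrally closed \cite[Remark 3.6]{Tak13}. McDermott had found that failure on diagonal hypersurfaces \cite{McD}. On such rings the test ideal version of the formula can be false.

\begin{example}\label{ex:fermat}
Let $p$ be any prime and let $q=p^e\ge3$. Put
\[
  R=\mathbb F_p[x_0,\dots,x_{2q}]/(f),\qquad f=\sum_{i=0}^{2q}x_i^{2q+1}.
\]
This is a normal Gorenstein domain, with $\Jac(R)=(x_0^{2q},\dots,x_{2q}^{2q})$. We show that
\[
  \overline{\Jac(R)}\,\tau(R)\not\subseteq\tau(R)^2.
\]
By Theorem \ref{thm:subadd}, it follows that $\overline{\Jac(R)}\,\tau(R)\not\subseteq\tau(R,\D)$.

Let $\mf n=(x_0^2,\dots,x_{2q}^2)$. By Fedder's lemma \cite[Lemma 1.6]{Fed}, there is a map $\theta\in\C^R_1$ with $\C^R_j=\theta^j\cdot R$ for all $j$, and $\theta^e$ is induced by $\Phi\cdot f^{q-1}$. The nonzero ideal $\theta^e(R)$ is stable under $\theta$, so it contains $\tau(R)$. Since $f\in\mf n^{[q]}$, we have $\theta^e(R)\subseteq\mf n^{q-1}R$. Hence $\tau(R)^2\subseteq\mf n^{2q-2}R$.

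Jacobian elements are test elements \cite[Section 3]{HH}, and the classical and big test ideals agree in a Gorenstein ring. So $x_0^{2q}\in\tau(R)$. Also $x_1\cdots x_{2q}\in\overline{\Jac(R)}$, as its $2q$-th power lies in $\Jac(R)^{2q}$. But the product $x_0^{2q}x_1\cdots x_{2q}$ is not in the monomial ideal $\mf n^{2q-2}+(x_0^{2q+1},\dots,x_{2q}^{2q+1})$, because $q<2q-2$. That ideal contains $f$, so the product is not in $\tau(R)^2$.
\end{example}

\section{The diagonal Cartier algebra of a toric ring}

This section is not needed for the results above. Lemma \ref{lem:criterion} lets us shorten the argument for \cite[Theorem C]{Smo}, so we record the details.

Let $R=k[\sigma^\vee\cap\ZZ^n]$, where $k$ is perfect of characteristic $p$ and $\sigma$ is a strongly convex rational cone with primitive ray generators $v_\rho$. Let $M=\frac1q\ZZ^n$, and identify $F^e_*R$ with $k[\sigma^\vee\cap M]$. Let $\Pi$ be the set of $a\in M$ with $\langle a,v_\rho\rangle>-1$ for all $\rho$. Define $\pi_a(x^u)$ to be $x^{a+u}$ if $a+u\in\ZZ^n$, and $0$ otherwise. Payne showed that the $\pi_a$ with $a\in\Pi$ form a $k$-basis of $\C^R_e$ \cite{Pay}.

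\begin{theorem}[\cite{Smo}]
The space $\D_e$ is spanned by those $\pi_a$, $a\in\Pi$, for which $\Pi\cap(a-\Pi)$ meets every class of $M/\ZZ^n$.
\end{theorem}

\begin{proof}
If each class $\gamma$ has a representative $a_\gamma\in\Pi\cap(a-\Pi)$, then
\[
  \pi_a(x^ux^v)=\sum_\gamma\pi_{a_\gamma}(x^u)\,\pi_{a-a_\gamma}(x^v),
\]
so $\pi_a\in\D_e$. Conversely, let $\vp=\sum_ac_a\pi_a\in\D_e$. By Lemma \ref{lem:criterion},
\[
  \vp(x^ux^v)=\sum_{a',a''\in\Pi}b_{a',a''}\,\pi_{a'}(x^u)\,\pi_{a''}(x^v)
\]
for some scalars $b_{a',a''}$. Fix $a$ with $c_a\ne0$, and fix a class $\gamma$. As $\sigma^\vee$ has full dimension, there are $u,v\in\sigma^\vee\cap M$ with $-u\in\gamma$ and $a+u+v\in\ZZ^n$. Comparing coefficients of $x^{a+u+v}$ gives $c_a=\sum_{a'\in\gamma}b_{a',a-a'}$. So some $a'\in\gamma$ lies in $\Pi\cap(a-\Pi)$.
\end{proof}

\begin{thebibliography}{McD03}

\bibitem[CS20]{CS}
{\sc J.~Carvajal-Rojas and D.~Smolkin}: \emph{The uniform symbolic topology property for diagonally $F$-regular algebras}, J. Algebra \textbf{548} (2020), 25--52.

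\bibitem[DEL00]{DEL}
{\sc J.-P.~Demailly, L.~Ein, and R.~Lazarsfeld}: \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[Eis10]{Eis}
{\sc E.~Eisenstein}: \emph{Generalizations of the restriction theorem for multiplier ideals}, arXiv:1001.2841.

\bibitem[Fed83]{Fed}
{\sc R.~Fedder}: \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gly98]{Gly}
{\sc D.~G.~Glynn}: \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. \textbf{57} (1998), 479--492.

\bibitem[HT04]{HT}
{\sc N.~Hara and S.~Takagi}: \emph{On a generalization of test ideals}, Nagoya Math. J. \textbf{175} (2004), 59--74.

\bibitem[HY03]{HY}
{\sc N.~Hara and K.-I.~Yoshida}: \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

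\bibitem[HH02]{HH}
{\sc M.~Hochster and C.~Huneke}: \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[Laz04]{Laz}
{\sc R.~Lazarsfeld}: \emph{Positivity in algebraic geometry II}, Springer-Verlag, Berlin, 2004.

\bibitem[McD03]{McD}
{\sc M.~A.~McDermott}: \emph{Test ideals in diagonal hypersurface rings II}, J. Algebra \textbf{264} (2003), 296--304.

\bibitem[Pay09]{Pay}
{\sc S.~Payne}: \emph{Frobenius splittings of toric varieties}, Algebra Number Theory \textbf{3} (2009), 107--119.

\bibitem[Sch11]{Sch}
{\sc K.~Schwede}: \emph{Test ideals in non-$\QQ$-Gorenstein rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5925--5941.

\bibitem[Smo18]{Smo}
{\sc D.~Smolkin}: \emph{A new subadditivity formula for test ideals}, arXiv:1805.08739.

\bibitem[Tak06]{Tak06}
{\sc S.~Takagi}: \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

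\bibitem[Tak10]{Tak10}
{\sc S.~Takagi}: \emph{Adjoint ideals along closed subvarieties of higher codimension}, J. Reine Angew. Math. \textbf{641} (2010), 145--162.

\bibitem[Tak13]{Tak13}
{\sc S.~Takagi}: \emph{A subadditivity formula for multiplier ideals associated to log pairs}, Proc. Amer. Math. Soc. \textbf{141} (2013), 93--102; arXiv:1103.1179.

\end{thebibliography}
\end{document}
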